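\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ce}{\mathcal E}
\newcommand{\cq}{\mathcal Q}
\newcommand{\bq}{\mathbf Q}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Improved restriction estimates to complex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph of a holomorphic function of $n-1$ variables is a surface of codimension 2 in $\R^{2n}$. If the Hessian is nonsingular, its extension operator is expected to be bounded on $L^p$ for $p>2+\frac2{n-1}$. The multilinear method stops at $2+\frac4n$ for even $n$, and at the Stein--Tomas exponent $2+\frac4{n-1}$ for odd $n$. We prove boundedness for $p>2+\frac{7n-8}{2(n-1)^2}$ and, with further arguments in low dimensions, enlarge the known range for every $n\ge3$. The proof combines a uniform approximation lemma with a Kakeya estimate for complex lines. The latter uses the recent solution of the real Kakeya maximal conjecture; a weaker improvement is obtained without it.
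\end{abstract}

\maketitle

\section{Introduction}

The restriction problem asks for which $p$ the extension operator $f\mapsto\widehat{fd\sigma}$ of a compact surface is bounded on $L^p$. For elliptic hypersurfaces, progress beyond the Stein--Tomas theorem began with Bourgain's use of Kakeya estimates \cite{B}. It continued through the bilinear, multilinear and two-ends methods, among others \cite{TVV,BCT,BG,WW}. OpenAI \cite{OAI} has now given a proof of the local smoothing conjecture in all dimensions (see also \cite{XW1}), which settles the restriction conjecture for the elliptic paraboloid and the Kakeya maximal conjecture. For curvatures of mixed signs only partial results are available \cite{HI,DW,GLX}.

Still less is known in higher codimension. The $L^2$ theory goes back to Christ \cite{C} and Mockenhaupt \cite{M}, and recent results on quadratic surfaces can be found in \cite{BLL,GGO,DV}.

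This paper is about the surfaces of codimension 2 studied by J.~Lee and S.~Lee \cite{LL}. Let $D\subset\C^{n-1}$ be a bounded region and let $\phi$ be holomorphic near $\overline D$, with complex Hessian $H\phi$. Writing $x\cdot z=\sum x_jz_j$, we set
\[
\ce_D^\phi f(x,t)=\int_De^{i\Re(x\cdot z+t\phi(z))}f(z)\,dz,\qquad (x,t)\in\C^{n-1}\times\C .
\]
This is the operator of \cite{LL} up to conjugation of $(x,t)$. If $\det H\phi\ne0$ on $\overline D$, the estimate
\begin{equation}\label{goal}
\|\ce_D^\phi f\|_{L^p(\C^n)}\le C_p\|f\|_{L^p(D)}
\end{equation}
is expected for $p>2+\frac2{n-1}$. This is known for $n=2$ \cite{C1}. The $TT^*$ method gives $p\ge2+\frac4{n-1}$, and the main theorem of \cite{LL} gives $p>2+\frac4n$ for even $n\ge4$. For $n=3$ and quadratic $\phi$, Bak, J.~Lee and S.~Lee \cite{BLL} obtained $p>\frac{10}3$. To our knowledge these are the best results to date. We improve them for every $n\ge 3$.

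\begin{theorem}\label{main}
Let $n\ge3$, let $\phi$ be holomorphic near $\overline D$, and let $\det H\phi\neq0$ on $\overline D$. Then \eqref{goal} holds for
\begin{equation}\label{range}
p>2+\frac{7n-8}{2(n-1)^2}.
\end{equation}
It also holds for $p>3-\frac1{147}$ if $n=4$, and for $p>\frac83-\frac4{435}$ if $n=6$.
\end{theorem}

\begin{theorem}\label{three}
If $n=3$ and $\phi$ is a nondegenerate quadratic form, then \eqref{goal} holds for $p>\frac{53}{16}$.
\end{theorem}

The exponent in \eqref{range} is $2+\frac7{2n}+O(n^{-2})$. It is below the Stein--Tomas exponent for all $n$, and below $2+\frac4n$ for $n\ge7$. For large $n$ it closes about a quarter of the gap to the conjecture, which remains open. The first values are as follows, rounded to three decimals.
\[
\begin{array}{c|ccccccc}
n&3\ (\text{quadratic})&3&4&5&6&7&8\\ \hline
\text{known}&3.333&4&3&3&2.667&2.667&2.5\\
\text{new}&3.313&3.625&2.993&2.844&2.657&2.569&2.490
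\end{array}
\]

Both theorems use the real Kakeya maximal estimate which follows from the preprint \cite{OAI}. If it is replaced by the estimate of Katz and Tao \cite{KT}, the same proof gives a result which rests on published work only. It still improves the known range for all odd $n\ge5$ and all even $n\ge10$.

\begin{theorem}\label{classical}
Under the hypotheses of Theorem \ref{main}, and without use of \cite{OAI}, \eqref{goal} holds for $p>2+\frac{31n-38}{8(n-1)^2}$. If $n\ge10$ is even, it also holds for $p>2+\frac4n-\gamma_n$ with an explicit $\gamma_n>0$.
\end{theorem}

A complex quadratic form vanishes on subspaces of about half the dimension. This stops the Bourgain--Guth induction in \cite{LL}, and it rules out the lossless $\ell^2$ decoupling used by Wang and Wu \cite{WW}. We return instead to the scheme of Bourgain \cite{B}, in which an $L^2$ estimate on cubes of side $R^{1/2}$ is followed by a Kakeya estimate on a cube of side $R$. The main point is the passage from local to global estimates. Lemma \ref{approx} approximates $\ce f$ uniformly on all cubes of side $R$ at once, and the $L^2$ mass in each frequency cap is shared out among these cubes. The lemma refines the localization arguments of \cite{B,TVV,TV} and replaces the two-ends induction of \cite{WW}. The Kakeya estimate we need concerns complex lines. Slicing the real estimate is inefficient for sparse sets, so we combine it with Wolff's hairbrush argument \cite{W}.

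Section 2 collects the known estimates. Section 3 proves the Kakeya estimate, and Section 4 proves the three theorems.

\section{Preliminaries}

We put $N=n-1$ and write $w=(x,t)$. Cubes are parallel to the real coordinate axes, and $Q_0=[-\frac12,\frac12]^{2N}\subset\C^N$. The number $\ep\in(0,\frac12)$ is arbitrary. When a small parameter $\delta$ is present, $A\lessapprox B$ means $A\le C_\ep\delta^{-C\ep}B$, where $C$ depends only on $n$. In Section 4 the small parameter is called $\rho$ or $\sigma$.

Let $\mathfrak F$ be the class of holomorphic functions $\phi$ on the interior of $10Q_0$ such that $\phi(0)=0$, $\nabla\phi(0)=0$ and
\[
\tfrac12|z-z'|\le|\nabla\phi(z)-\nabla\phi(z')|\le2|z-z'| .
\]
By Cauchy's estimates, each derivative of $\phi$ is bounded on $3Q_0$ uniformly in $\phi\in\mathfrak F$. A nonsingular complex symmetric matrix has the form $S^tS$. So, by a finite decomposition of $D$ and affine changes of variables, we may assume that $\phi\in\mathfrak F$ and that $f$ is supported in $Q_0$. We drop the subscript $D$, and usually also $\phi$. All constants are uniform on $\mathfrak F$.

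For a cube $\tau\subset Q_0$ with center $z_\tau$ and side $r$, put $v_\tau=\nabla\phi(z_\tau)$ and
\[
\phi_\tau(u)=r^{-2}\big(\phi(z_\tau+ru)-\phi(z_\tau)-rv_\tau\cdot u\big).
\]
Then $|v_\tau|\le n$ and $\phi_\tau\in\mathfrak F$. For $g$ supported in $2\tau$,
\begin{equation}\label{scale}
\ce^\phi g(x,t)=r^{2N}e^{i\Re(x\cdot z_\tau+t\phi(z_\tau))}\,
\ce^{\phi_\tau}[g(z_\tau+r\,\cdot)]\big(r(x+tv_\tau),r^2t\big).
\end{equation}

We say that $W(p)$ holds if, for every $\ep$,
\[
|\{|\ce f|>\sigma\}|\lessapprox\sigma^{-p}\|f\|_2^2
\qquad\text{whenever }\phi\in\mathfrak F,\ |f|\le\chi_{Q_0},\ 0<\sigma<1 .
\]
Since $|\ce f|\le1$, this gives $\|\ce f\|_{\tilde p}^{\tilde p}\lesssim\|f\|_2^2$ for such $f$ and all $\tilde p>p$. These are restricted type estimates, so real interpolation yields \eqref{goal} for all exponents larger than $p$.

We quote two sets of results. The first is the real Kakeya maximal estimate.

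\begin{theorem}\label{realK}
Let $\kappa=8N/7$ \cite{KT} or $\kappa=2N$ \cite{OAI}. For any family of $\delta$-neighborhoods $T$ of unit segments in $\R^{2N+1}$ with $\delta$-separated directions,
\[
\int\Big(\sum_T\chi_T\Big)^{1+\frac1\kappa}\lessapprox\delta^{1-\frac{2N}\kappa}\sum_T|T| .
\]
\end{theorem}

The case $\kappa=2N$ follows from local smoothing through the Bochner--Riesz and restriction estimates; see \cite{T,XW1}. From now on $\kappa$ denotes either value, and
\begin{equation}\label{alpha}
\alpha=\frac1N+\frac{N-1}{N\kappa}<\frac2N .
\end{equation}

\begin{theorem}\label{L2}
Let $h_i$ be supported in a closed cube $U_i\subset2Q_0$, $1\le i\le k$. The estimate
\begin{equation}\label{l2}
\int_{\bq}\min_i|\ce h_i|^q\le C_\ep L^\ep\max_i\|h_i\|_2^q
\end{equation}
holds for all cubes $\bq\subset\C^n$ of side $L\ge1$ in each of the following cases.
\begin{enumerate}
\item[(a)] $k=1$ and $q=2+\frac4N$.
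\item[(b)] $2\le k\le n-1$, $q=\frac{2k}{k-1}$, and there is $c>0$ such that $|\sum a_i\nabla\phi(z_i)|\ge c\max|a_i|$ whenever $z_i\in U_i$, $a_i\in\C$ and $\sum a_i=0$. Here $C_\ep$ depends on $c$.
\item[(c)] $n=3$, $\phi=z_1z_2$, $k=2$, $q=\frac{10}3$, and $(z_1-z_1')(z_2-z_2')\ne0$ for all $z\in U_1$, $z'\in U_2$. Here $C_\ep$ depends on $U_1,U_2$.
\end{enumerate}
\end{theorem}

Case (a) is the Stein--Tomas estimate; see \cite[Section 1]{LL}. In case (b) the normals are uniformly linearly independent over $\C$, and \cite[Theorem 3.4]{LL} gives
\[
\Big\|\prod_i\ce h_i\Big\|_{L^{2/(k-1)}(\bq)}\le C_\ep L^\ep\prod_i\|h_i\|_2 .
\]
The constant is uniform in $\phi$, as is used in \cite[Section 4.2]{LL}: the estimate is deduced from a multilinear Kakeya inequality not involving $\phi$, and the deduction needs only bounds for the derivatives of $\phi$. Case (c) follows by H\"older's inequality from the estimate $\|\ce h_1\ce h_2\|_s\lesssim\|h_1\|_2\|h_2\|_2$, $s>\frac53$, of \cite{BLL}.

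Finally we need a form of the Fourier decay which can be summed over caps. Fix $\psi\in C_c^\infty(2Q_0)$ with $0\le\psi\le1$ and $\psi=1$ on $Q_0$. For $\rho^{-1}\in\mathbb N$, partition $Q_0$ into cubes $\theta$ of side $\rho$ and put $\psi_\theta(z)=\psi((z-z_\theta)/\rho)$. The points $v_\theta$ are $\rho/2$-separated.

\begin{lemma}\label{decay}
For $l=1,2$ and every $M$,
\begin{equation}\label{packet}
|\ce(\psi_\theta^l)(x,t)|\le C_M\rho^{2N}\Big(1+\frac{\rho|x+tv_\theta|}{1+\rho^2|t|}\Big)^{-M}.
\end{equation}
Moreover, $\sum_\theta|\ce(\psi_\theta^2)(w)|\lesssim\rho^{2N}$ if $|w|\ge\rho^{-2}$.
\end{lemma}

\begin{proof}
The derivatives of order $j$ of $\psi^le^{i\Re(\rho^2t\phi_\theta)}$ are $O((1+\rho^2|t|)^j)$. So \eqref{packet} follows from \eqref{scale} and integration by parts.

Let $|w|\ge\rho^{-2}$ and $M=2N+1$. If $|x|\le2n|t|$, the quotient in \eqref{packet} is $\gtrsim|x/t+v_\theta|/\rho$, and we can sum by the separation of the $v_\theta$. Otherwise the quotient is $\gtrsim1/\rho$ for each of the $\rho^{-2N}$ cubes $\theta$.
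\end{proof}

\section{Kakeya estimates for complex lines}

Let $0<\delta\le\frac12$. A \emph{$\delta$-tube} of slope $v=v(T)$ is a set
\[
T=\{(x,t)\in\C^N\times\C:\ |t|\le1,\ |x-a-tv|\le\delta\},\qquad a,v\in\C^N,\ |v|\le n .
\]
We have $|T|\sim\delta^{2N}$. Two tubes can meet only for $t$ in a disc of radius $O(\delta/|v(T)-v(T')|)$, so
\begin{equation}\label{inter}
|T\cap T'|\lesssim\delta^2|v(T)-v(T')|^{-2}|T| .
\end{equation}
A family $\T$ is \emph{separated} if the slopes of its members are $\delta$-separated. In that case $\|\T\|:=\sum_{T\in\T}|T|\lesssim1$. A countable sum $m=\sum c_T\chi_T$ with $c_T\ge0$ is \emph{admissible} if the slopes belong to a $\delta$-separated set and $\sum_{v(T)=v}c_T\le1$ for each $v$.

\begin{theorem}\label{complexK}
Every admissible $m$ satisfies
\begin{align}
\int m^{1+\frac1\kappa}&\lessapprox\delta^{1-\frac{2N}\kappa}\int m,\label{K1}\\
\int m^{1+\alpha}&\lessapprox\delta^{2-2N\alpha}\int m.\label{K2}
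\end{align}
\end{theorem}

The power of $\delta$ in \eqref{K2} is optimal, as is seen from tubes through a common point.

\subsection{Reduction to a two-ends estimate}
We deduce the theorem from the following complex version of Wolff's estimate.

\begin{lemma}\label{brush}
Let $\T$ be separated. Suppose the sets $Y(T)\subset T$ satisfy $\lambda|T|\le|Y(T)|\le2\lambda|T|$ and
\begin{equation}\label{ends}
|Y(T)\cap\{|t-t_0|\le r\}|\le4r^\ep|Y(T)|\qquad(t_0\in\C,\ r>0).
\end{equation}
Then $|\bigcup Y(T)|\gtrapprox\lambda^2\delta^{N-1}\|\T\|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{complexK}]
For each slope choose at most one tube at random, taking $T$ with probability $c_T$. By Jensen's inequality we may then assume that $m=\sum_{T\in\T}\chi_T$ with $\T$ separated.

The slice of $T$ by a hyperplane $\Im t=b$ is covered by $O(1)$ real tubes in $\R^{2N+1}$ of direction $(v(T),1)$. We apply Theorem \ref{realK} and integrate over $|b|\le1$ to get \eqref{K1}. If $Y(T)\subset T$ and $|Y(T)|\ge\lambda|T|$, then \eqref{K1} and H\"older's inequality give
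\begin{equation}\label{set1}
\Big|\bigcup Y(T)\Big|\gtrapprox\lambda^{1+\kappa}\delta^{2N-\kappa}\|\T\| .
\end{equation}
We claim that, under the same assumptions,
\begin{equation}\label{set2}
\Big|\bigcup Y(T)\Big|\gtrapprox\lambda^{1+\frac1\alpha}\delta^{2N-\frac2\alpha}\|\T\| .
\end{equation}
When Lemma \ref{brush} applies, this is the geometric mean of \eqref{set1} and that lemma, with weights $\frac{N-1}{N-1+\kappa}$ and $\frac\kappa{N-1+\kappa}$.

In general we may assume $\lambda\ge\delta^{2-\ep}$, since otherwise a single tube gives \eqref{set2}. For each $T$ choose $t_T\in\C$ and a dyadic $r\le1$ which maximize
\[
r^{-\ep}|Y(T)\cap\{|t-t_T|\le r\}|,
\]
and call this intersection $Y'(T)$. Then $r^\ep\lambda|T|\le|Y'(T)|\le r^2|T|$, so $r\ge\delta$. At a logarithmic loss in $\|\T\|$, we may assume that $r$ and the dyadic size of $|Y'(T)|$ do not depend on $T$.

Tile $\C^n$ by cubes $\bq$ of side $r$. Let $\T_\bq$ consist of the tubes whose axis at time $t_T$ is in $\bq$. For these tubes $Y'(T)\subset C\bq$. Move the center of $\bq$ to the origin and dilate by $(2r)^{-1}$. The sets $Y'(T)$ become subsets of $\delta/(2r)$-tubes with unchanged slopes. Their density is at least $r^{\ep-2}\lambda/4$, and they satisfy \eqref{ends} by maximality. A proportion $\gtrsim r^{2N}$ of the new tubes form a separated family, whose total volume is therefore $\gtrsim\|\T_\bq\|$. The case already proved gives
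\[
\Big|C\bq\cap\bigcup Y(T)\Big|
\gtrapprox r^{2n}(r^{\ep-2}\lambda)^{1+\frac1\alpha}\Big(\frac\delta r\Big)^{2N-\frac2\alpha}\|\T_\bq\|
\gtrapprox\lambda^{1+\frac1\alpha}\delta^{2N-\frac2\alpha}\|\T_\bq\| .
\]
Summing over $\bq$ proves \eqref{set2}.

Now let $X=\{\mu\le m<2\mu\}$, where $1\le\mu\lesssim\delta^{-2N}$ is dyadic. For \eqref{K2} it suffices to show that $\mu^{1+\alpha}|X|\lessapprox\delta^{2-2N\alpha}\|\T\|$. This is clear if $\mu|X|\le2\delta^2\|\T\|$. Otherwise, since $\mu|X|\le\sum|T\cap X|$, there are $\lambda\ge\delta^2$ and $\T'\subset\T$ such that $|T\cap X|\ge\lambda|T|$ on $\T'$ and $\mu|X|\lessapprox\lambda\|\T'\|$. Then \eqref{set2} yields $\mu^\alpha\lessapprox\lambda^{-1}\delta^{2-2N\alpha}$. The product of the last two inequalities is the required bound.
\end{proof}

\subsection{The hairbrush argument}

\begin{proof}[Proof of Lemma \ref{brush}]
Put $\nu=\sum\chi_{Y(T)}$ and $\mu=\frac12\lambda\|\T\|/|\bigcup Y(T)|$. We must show that $\mu\lessapprox\lambda^{-1}\delta^{1-N}$, so we may assume $\mu\ge2$. The set $X=\{\nu\ge\mu\}$ satisfies $\int_X\nu\ge\frac12\lambda\|\T\|$. For $T\ne T'$ put
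\[
\omega(T,T')=\int_{X\cap Y(T)\cap Y(T')}\nu^{-1} .
\]
Then $\sum_{T\ne T'}\omega(T,T')=\int_X(\nu-1)\ge\frac14\lambda\|\T\|$.

Given $\vartheta$, call $T,T'$ \emph{linked} if $\vartheta\le|v(T)-v(T')|<2\vartheta$. We can fix $\delta\le\vartheta\lesssim1$ so that the sum over linked pairs is at least $\beta\lambda\|\T\|$, where $\beta\sim1/\log(1/\delta)$. Call $T$ \emph{good} if the sum of $\omega(T,T')$ over the tubes $T'$ linked to $T$ is at least $\frac12\beta\lambda|T|$.

The linked pairs whose first member is good contribute at least $\frac12\beta\lambda\|\T\|$. Hence there is a tube $T_0$ with
\[
\sum_{T\in\mathbb H}\omega(T,T_0)\ge\tfrac12\beta\lambda|T_0|,
\]
where $\mathbb H$ is the set of good tubes which are linked to $T_0$ and meet it. Since $\omega(T,T_0)\le|T\cap T_0|/\mu$, it follows from \eqref{inter} that
\begin{equation}\label{hairs}
\#\mathbb H\gtrapprox\lambda\mu(\vartheta/\delta)^2 .
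\end{equation}

Let $T\in\mathbb H$, and let $\nu_T\le\nu$ be the sum of $\chi_{Y(T')}$ over the tubes linked to $T$. Since $T$ is good, $\int_{X\cap Y(T)}\nu_T/\nu\ge\frac12\beta\lambda|T|$. So $\nu_T\ge\beta\nu/8\ge\beta\mu/8$ on a subset of $X\cap Y(T)$ of measure at least $\frac14\beta\lambda|T|$. Let $t_T$ be a time at which $T$ meets $T_0$, and put $r_0=(\beta/64)^{1/\ep}\gtrapprox1$. Remove from this subset the points with $|t-t_T|\le r_0$. By \eqref{ends}, the remaining set $Z(T)$ has measure at least $\frac18\beta\lambda|T|$.

Each point of $Z=\bigcup_{T\in\mathbb H}Z(T)$ lies in at least $\beta\mu/8$ sets $Y(T')$ with $|v(T')-v(T_0)|\le4\vartheta$. There are $O((\vartheta/\delta)^{2N})$ such tubes, so
\begin{equation}\label{upper}
|Z|\lessapprox\lambda\vartheta^{2N}/\mu .
\end{equation}

For a lower bound we use C\'ordoba's $L^2$ argument. After a shear, the axis of $T_0$ is $\{x=0\}$. Then $|x-(t-t_T)v(T)|\le3\delta$ on each $T\in\mathbb H$. So, if $Z(T)$ meets $Z(T')$, the slope $v(T')$ is within $6\delta/r_0$ of the complex line $\C v(T)$. For fixed $T$ and $s\ge\delta$, there are $\lessapprox(s/\delta)^2$ such slopes within distance $s$ of $v(T)$. By \eqref{inter} and a dyadic sum in $s$,
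\[
\sum_{T'\in\mathbb H}|Z(T)\cap Z(T')|\lessapprox|T| .
\]
The Cauchy--Schwarz inequality and \eqref{hairs} now give
\[
|Z|\gtrapprox\lambda^2\delta^{2N}\#\mathbb H\gtrapprox\lambda^3\mu\vartheta^2\delta^{2N-2}.
\]
Comparing with \eqref{upper}, we get $\mu^2\lessapprox\lambda^{-2}(\vartheta/\delta)^{2N-2}\lesssim\lambda^{-2}\delta^{2-2N}$.
\end{proof}

\section{Restriction estimates for complex hypersurfaces}

\subsection{Uniform approximation on cubes}
Let $\rho$, $\theta$ and $\psi_\theta$ be as in Lemma \ref{decay}. Tile $\C^n$ by a grid of cubes $B$ of side $\rho^{-2}$.

\begin{lemma}\label{approx}
For $f\in L^2(Q_0)$ there are functions $h_{B,\theta}\in L^2(2\theta)$ such that
\begin{align}
\sum_B\|h_{B,\theta}\|_2^2&\lesssim\|f\chi_\theta\|_2^2&&\text{for every }\theta,\label{share}\\
\Big\|\ce f-\sum_\theta\ce(\psi_\theta h_{B,\theta})\Big\|_{L^\infty(B)}&\lesssim\rho^N\|f\|_2&&\text{for every }B.\label{error}
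\end{align}
\end{lemma}

\begin{proof}
Let $g\in L^1(\C^n)$ and $g_B=g\chi_B$. We expand $\|\sum_B\psi_\theta\ce^*g_B\|_2^2$ and apply the Cauchy--Schwarz inequality to the pairs of equal or adjacent cubes. This gives
\[
\|\psi_\theta\ce^*g\|_2^2\le3^{2n}\sum_B\|\psi_\theta\ce^*g_B\|_2^2+I_\theta,
\]
where
\[
I_\theta=\iint_{|w-w'|\ge\rho^{-2}}|\ce(\psi_\theta^2)(w-w')|\,|g(w)g(w')|\,dw\,dw' .
\]
By Lemma \ref{decay}, $\sum_\theta I_\theta\lesssim\rho^{2N}\|g\|_1^2$. Put $a_\theta=\|f\chi_\theta\|_2$. Since $|\langle g,\ce f\rangle|\le\sum_\theta a_\theta\|\psi_\theta\ce^*g\|_2$, we obtain
\begin{equation}\label{dual}
|\langle g,\ce f\rangle|\le3^n\sum_\theta a_\theta\Big(\sum_B\|\psi_\theta\ce^*g_B\|_2^2\Big)^{1/2}+C\rho^N\|f\|_2\|g\|_1 .
\end{equation}

Take $h_{B,\theta}=0$ if $a_\theta=0$. The right side of \eqref{dual} is the norm of $\big((\psi_\theta\ce^*g_B)_{B,\theta},\,g\big)$ in a finite weighted $\ell^1$ sum of the spaces $\ell^2(L^2(2\theta))$, $a_\theta>0$, and $L^1(\C^n)$. By the Hahn--Banach theorem, $g\mapsto\langle g,\ce f\rangle$ extends to a functional of norm at most 1 on this sum. So there are $h_{B,\theta}$ with $\sum_B\|h_{B,\theta}\|_2^2\le3^{2n}a_\theta^2$, and $G$ with $\|G\|_\infty\le C\rho^N\|f\|_2$, such that
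\[
\langle g,\ce f\rangle=\sum_{B,\theta}\langle g_B,\ce(\psi_\theta h_{B,\theta})\rangle+\langle g,G\rangle
\qquad\text{for all }g\in L^1 .
\]
Taking $g$ supported in one cube $B$ gives \eqref{error}.
\end{proof}

We now divide each $B$ into cubes $\bq$ of side $\rho^{-1}$ and use the Kakeya estimate.

\begin{prop}\label{small}
Let $|f|\le\chi_{Q_0}$. There are functions $f_\bq$, supported in an $O(\rho)$-neighborhood of the support of $f$, such that
\[
\sup_\bq\|\ce f-\ce f_\bq\|_{L^\infty(\bq)}\le C_\ep\rho^N,\qquad
\sum_\bq\|f_\bq\|_2^{2+2\alpha}\lessapprox\|f\|_2^2 .
\]
\end{prop}

\begin{proof}
Fix $B$. After a modulation of the $h_{B,\theta}$, we may assume that $B$ is centered at the origin. Expand $h_{B,\theta}$ in a Fourier series on $2\theta$:
\[
\psi_\theta h_{B,\theta}=\sum_{y}c_{\theta,y}\,\rho^{-N}\psi_\theta(z)e^{-i\Re(y\cdot z)},
\qquad y\in\pi\rho^{-1}(\mathbb Z+i\mathbb Z)^N .
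\]
By \eqref{share}, $\sum_y|c_{\theta,y}|^2\sim\|h_{B,\theta}\|_2^2\lesssim\rho^{2N}$.

For $\bq\subset B$, write $(\theta,y)\sim\bq$ if $|x+tv_\theta-y|\le\rho^{-1-\ep}$ somewhere on $\bq$. Let $f_\bq$ be the sum of the terms with $(\theta,y)\sim\bq$. By \eqref{packet} with $M$ large, the extensions of all the other terms add up to $O_\ep(\rho^N)$ on $\bq$. With \eqref{error}, this proves the first inequality.

Parseval's identity and the bounded overlap of the cubes $2\theta$ give
\[
\|f_\bq\|_2^2\lesssim\sum_{(\theta,y)\sim\bq}|c_{\theta,y}|^2 .
\]
For fixed $(\theta,y)$, the union of the cubes $\bq\sim(\theta,y)$, dilated by $\rho^2$, is covered by $O(\rho^{-2N\ep})$ tubes of width $\delta=\rho/2$ and slope $-v_\theta$. Give each of these the weight $c\rho^{2N\ep-2N}|c_{\theta,y}|^2$, with $c$ small. We obtain an admissible $m$ with
\[
\int m\lesssim\sum_\theta\|h_{B,\theta}\|_2^2,\qquad
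\|f_\bq\|_2^2\lessapprox\rho^{2N}m(\rho^2w)\quad(w\in\bq).
\]
The dilated cubes have volume $\rho^{2n}$. So \eqref{K2} gives
\[
\sum_{\bq\subset B}\|f_\bq\|_2^{2+2\alpha}
\lessapprox\rho^{2N(1+\alpha)-2n}\int m^{1+\alpha}
\lessapprox\sum_\theta\|h_{B,\theta}\|_2^2 .
\]
It remains to sum over $B$ by \eqref{share}.
\end{proof}

\subsection{Estimates in all dimensions}
Proposition \ref{small} lowers the exponent in each estimate of Theorem \ref{L2}. For $q\ge2+2\alpha$ put
\[
P(q)=2+2\alpha+\frac2N\Big(1-\frac{2\alpha}{q-2}\Big).
\]

\begin{prop}\label{transfer}
Let $\tau_1,\dots,\tau_k\subset Q_0$ be cubes. Suppose \eqref{l2} holds with $U_i=\frac32\tau_i$ and some $q\ge2+2\alpha$. If $|f_i|\le\chi_{\tau_i}$ and $0<\sigma<1$, then
\[
|\{\min_i|\ce f_i|>\sigma\}|\lessapprox\sigma^{-P(q)}\sum_i\|f_i\|_2^2 .
\]
The constant depends on the sides of the $\tau_i$ and on the constant in \eqref{l2}.
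\end{prop}

\begin{proof}
Apply Proposition \ref{small} to each $f_i$. We choose $\rho\sim_\ep\sigma^{1/N}$ so small that the errors are at most $\sigma/2$ and $f_{i,\bq}$ is supported in $U_i$. Put $G_\bq=\min_i|\ce f_{i,\bq}|$ and $a_\bq=\max_i\|f_{i,\bq}\|_2$. Plancherel's theorem in $x$ gives $\int_\bq G_\bq^2\lesssim\rho^{-2}a_\bq^2$, while \eqref{l2} gives $\int_\bq G_\bq^q\lessapprox a_\bq^q$. By the inequalities of Chebyshev and H\"older,
\[
|\{\min_i|\ce f_i|>\sigma\}|\lesssim\sigma^{-2-2\alpha}\sum_\bq\int_\bq G_\bq^{2+2\alpha}
\lessapprox\sigma^{-2-2\alpha}\rho^{-2(1-\frac{2\alpha}{q-2})}\sum_\bq a_\bq^{2+2\alpha}.
\]
The last sum is $\lessapprox\sum_i\|f_i\|_2^2$.
\end{proof}

Case (a) of Theorem \ref{L2} now shows that $W(p)$ holds with
\begin{equation}\label{general}
p=P\Big(2+\frac4N\Big)=2+\frac2N+\alpha .
\end{equation}
For $\kappa=2N$ we have $\alpha=\frac{3N-1}{2N^2}$, which gives \eqref{range}. For $\kappa=8N/7$ we have $\alpha=\frac{15N-7}{8N^2}$, which gives the first assertion of Theorem \ref{classical}.

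\subsection{Even dimensions}
Let $n\ge4$ be even and assume $\kappa>n$, which means $\alpha<2/n$. Put $k=\frac n2+1$, $p_0=\frac{2k}{k-1}=2+\frac4n$ and $p_1=P(p_0)$. Then
\[
p_0-p_1=\Big(\frac4n-2\alpha\Big)\Big(1-\frac n{2N}\Big)>0 .
\]

\begin{prop}\label{even}
If $\frac2{n+\kappa}<s<\frac1n$, then $W(p_0-\gamma)$ holds with
\[
\gamma=\min\Big\{(1-ns)(p_0-p_1),\ \frac{(n+\kappa)s-2}\kappa\Big\}>0 .
\]
\end{prop}

This completes the proofs of Theorems \ref{main} and \ref{classical}. For $n=4$ and $\kappa=6$ we have $p_0-p_1=\frac1{27}$, and $s=\frac{10}{49}$ gives $\gamma=\frac1{147}$. For $n=6$ and $\kappa=10$ we have $p_0-p_1=\frac{16}{375}$, and $s=\frac{91}{696}$ gives $\gamma=\frac4{435}$. For $\kappa=8N/7$, the condition $\kappa>n$ holds when $n\ge10$.

To prove the proposition we iterate the Bourgain--Guth decomposition \cite{BG,LL} down to caps of side $\sigma^s$. The transversal terms are improved by Proposition \ref{transfer}, and the remaining term by \eqref{K1}.

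Fix $|f|\le\chi_{Q_0}$ and a large integer $K$. Let $\cq_j$ be the partition of $Q_0$ into cubes of side $K^{-j}$, and let $\hat\tau\in\cq_{j-1}$ be the parent of $\tau\in\cq_j$. A \emph{$K^j$-cube} is a cube of the standard grid of side $K^j$ in $\C^n$. Until $K$ is fixed, constants may depend on $\ep$ but not on $K$. For $\tau$ of side $r$, put $F_\tau=\ce(f\chi_\tau)$ and
\[
\|(x,t)\|_\tau=r|x+tv_\tau|+r^2|t|,\qquad
A_\tau(w)=\sup_y\frac{|F_\tau(w-y)|}{(1+\|y\|_\tau)^M},
\]
where $M=2n+1/\ep$. We have $A_\tau(w)\sim A_\tau(w')$ if $\|w-w'\|_\tau\lesssim1$. In particular, for $\tau\in\cq_j$ the function $A_\tau$ varies by a bounded factor on each $K^j$-cube. By \eqref{scale}, $F_\tau$ is reproduced by convolution with a kernel which is $O(r^{2N+4}(1+\|y\|_\tau)^{-M})$. Hence
\begin{equation}\label{peetre}
A_\tau(w)\lesssim r^{2N+4}\int|F_\tau(w-y)|(1+\|y\|_\tau)^{-M}dy .
\end{equation}
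The weight in \eqref{peetre} has integral $O(1)$.

Call $k$ children $\tau_1,\dots,\tau_k$ of $\tau'\in\cq_{j-1}$ \emph{transversal} if each $v_{\tau_i}$ is at distance at least $3n^2K^{-j}$ from the complex affine span of the others. Put
\[
b_{\tau'}=\max_{\tau_1,\dots,\tau_k\text{ transversal}}\ \min_iA_{\tau_i},
\]
with $b_{\tau'}=0$ if there is no such tuple. For $\tau\in\cq_j$, $j\ge1$, define a function $d_\tau$ as follows. On each $K^j$-cube it equals 1 if $A_\tau>b_{\hat\tau}$ at the center, and 0 otherwise. Thus
\begin{equation}\label{unselected}
(1-d_\tau)A_\tau\lesssim b_{\hat\tau} .
\end{equation}
Set $e_{Q_0}=1$ and $e_\tau=e_{\hat\tau}d_\tau$. For every $J\ge1$ we have the telescoping identity
\begin{equation}\label{telescope}
\ce f=\sum_{j=1}^JG_j+G_*,\qquad
G_j=\sum_{\tau\in\cq_j}e_{\hat\tau}(1-d_\tau)F_\tau,\quad
G_*=\sum_{\tau\in\cq_J}e_{\hat\tau}d_\tau F_\tau .
\end{equation}

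\begin{lemma}\label{narrow}
There is a constant $C_1$, independent of $K$, with the following properties.
\begin{enumerate}
\item[(i)] At each point, $d_\tau=1$ for at most $C_1K^{N-1}$ children $\tau$ of a given cube.
\item[(ii)] If the functions $u_\tau$, $\tau\in\cq_j$, are constant on $K^j$-cubes, then
\[
\int\Big|\sum_{\tau\in\cq_j}e_{\hat\tau}u_\tau F_\tau\Big|^2\le C_1^j\sum_{\tau\in\cq_j}\int|u_\tau|^2A_\tau^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The children in $\cq_j$ with $d_\tau=1$ contain no transversal tuple. We claim that the points $v_\tau$ of these children lie within $3n^2K^{-j}$ of a complex affine $(k-2)$-plane. If they do not all lie in such a plane, choose among them a $k$-tuple which maximizes $|(v_{\tau_2}-v_{\tau_1})\wedge\dots\wedge(v_{\tau_k}-v_{\tau_1})|$, as in \cite{XW2}. One of its points is within $3n^2K^{-j}$ of the span of the others. By maximality, all the $v_\tau$ are at least as close to that span, which proves the claim. The $v_\tau$ are $K^{-j}/2$-separated and lie in a ball of radius $O(K^{1-j})$. So their number is $O(K^{2k-4})=O(K^{N-1})$.

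(ii) For a $K^j$-cube $\bq$ with center $w_\bq$, let $\omega_\bq(w)=(1+K^{-j}|w-w_\bq|)^{-2M-2n-1}$. This weight is comparable to one with Fourier support in the ball of radius $K^{-j}$. So, for any $h\in L^2(Q_0)$, the functions $\ce(h\chi_\tau)$, $\tau\in\cq_j$, are almost orthogonal in $L^2(\omega_\bq)$. We claim that, for all such $h$,
\begin{equation}\label{orth}
\int_\bq\Big|\sum_{\tau\in\cq_j}e_{\hat\tau}\ce(h\chi_\tau)\Big|^2\le C^j\sum_{\tau\in\cq_j}\int|\ce(h\chi_\tau)|^2\omega_\bq .
\end{equation}
For $j=1$ this is almost orthogonality. For $j>1$, the sum on the left equals $\sum_{\tau\in\cq_{j-1}}e_{\hat\tau}d_\tau\ce(h\chi_\tau)$. These $d_\tau$ are constant on each $K^{j-1}$-cube $\bq'\subset\bq$, so they can be absorbed into $h$ there. We apply the induction hypothesis on each $\bq'$, use $\sum_{\bq'}\omega_{\bq'}\lesssim\omega_\bq$, and apply almost orthogonality once more. This proves \eqref{orth}.

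Finally take $h=\sum u_\tau(w_\bq)f\chi_\tau$, note that $\int|F_\tau|^2\omega_\bq\lesssim|\bq|A_\tau(w_\bq)^2\lesssim\int_\bq A_\tau^2$, and sum over $\bq$.
\end{proof}

We now fix $K=K(\ep)$ with $C_1\le K^\ep$, and allow constants to depend on $K$.

\begin{lemma}\label{broad}
Let $p=p_1+C\ep$, with $C=C(n)$ large. For $\tau\in\cq_j$ and $r=K^{-j}$,
\[
\int b_\tau^p\lesssim r^{2N(p-2)-4}\|f\chi_\tau\|_2^2 .
\]
\end{lemma}

\begin{proof}
The rescaling \eqref{scale} respects the norms $\|\cdot\|_{\tau_i}$ and transversality, and its Jacobian is $r^{2N+4}$. So we may assume $\tau=Q_0$. Fix transversal children $\tau_1,\dots,\tau_k$. If $\sum a_i=0$, then $|\sum a_iv_{\tau_i}|\ge3n^2K^{-1}\max|a_i|$. Also $|\nabla\phi-v_{\tau_i}|\le2n/K$ on $\frac32\tau_i$. So case (b) of Theorem \ref{L2} applies with $c=1/K$, and Proposition \ref{transfer} is available with $q=p_0$.

Let $0<b<1$ and suppose $A_{\tau_i}(w)>b$. Recall that $|F_{\tau_i}|\le1$. If $L$ is a large constant, each of the regions
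\[
\{y:|y|>Lb^{-\ep}\},\qquad\{y:|F_{\tau_i}(w-y)|\le b/L\}
\]
contributes at most $b/4$ to the bound \eqref{peetre}, the implicit constant included. The integrand is at most $A_{\tau_i}(w)$ everywhere. So the complement of these two regions has measure $\gtrsim1$. By Fubini's theorem,
\[
|\{\min_iA_{\tau_i}>b\}|\lesssim\int_{|y_1|,\dots,|y_k|\le Lb^{-\ep}}
\big|\{w:\min_i|F_{\tau_i}(w-y_i)|>b/L\}\big|\,dy_1\cdots dy_k .
\]
A translation of $F_{\tau_i}$ amounts to a modulation of $f\chi_{\tau_i}$. So the right side is $\lesssim b^{-p_1-O(\ep)}\|f\|_2^2$ by Proposition \ref{transfer}. We integrate in $b$ and sum over the tuples.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
We may assume that $\sigma$ is small. For the moment let $s\in(0,1)$ be arbitrary. Let $J$ be the least integer with $\rho:=K^{-J}\le\sigma^s$, and put $\sigma'=\sigma/(J+1)$. Where $|\ce f|>\sigma$, one of the $J+1$ terms in \eqref{telescope} exceeds $\sigma'$ in modulus.

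By Lemma \ref{narrow}(i), at most $n_j=K^{2N+j(N-1+\ep)}$ of the $e_{\hat\tau}$, $\tau\in\cq_j$, are nonzero at any point. Put
\[
\sigma_j=\sigma'/(2n_j)\gtrapprox\sigma K^{-j(N-1)} .
\]
On each $K^j$-cube, remove from $G_j$ the terms for which $A_\tau\le\sigma_j$ throughout the cube. They add up to at most $\sigma'/2$. For the other terms $A_\tau\gtrsim\sigma_j$ on the cube. With $p$ as in Lemma \ref{broad}, Chebyshev's inequality, Lemma \ref{narrow}(ii) and \eqref{unselected} give
\[
|\{|G_j|>\sigma'\}|\lessapprox\sigma^{-2}\sigma_j^{2-p}\sum_{\tau\in\cq_{j-1}}\int b_\tau^p
\lessapprox\sigma^{-p_1}K^{jn(p_0-p_1)}\|f\|_2^2 .
\]
Therefore
\begin{equation}\label{first}
\sum_{j=1}^J|\{|G_j|>\sigma'\}|\lessapprox\sigma^{-p_0+(1-ns)(p_0-p_1)}\|f\|_2^2 .
\end{equation}

Take first $s=\frac1n+\ep$. Then $|G_*|\le n_J\rho^{2N}=K^{2N}\rho^{n-\ep}\le\sigma'$ for small $\sigma$. So \eqref{first} proves $W(p_0)$, which is the theorem of \cite{LL}. With \eqref{scale} and \eqref{peetre}, it gives
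\[
\int A_\theta^p\lesssim\rho^{2N(p-2)-4}\|f\chi_\theta\|_2^2,\qquad p=p_0+\ep,
\]
for every $J$ and $\theta\in\cq_J$.

Now let $s$ be as in the proposition. Since $\sigma_J\gtrapprox\sigma\rho^{N-1}$ and $n(p_0-2)=4$, the last estimate shows that, for any fixed $c>0$,
\begin{equation}\label{mass}
\int S_c\lessapprox\sigma^{2-p_0}\|f\|_2^2,\qquad\text{where }
S_c=\sum_{\theta\in\cq_J}A_\theta^2\chi_{\{A_\theta>c\sigma_J\}} .
\end{equation}

Next we apply the Kakeya estimate to $S_c$. Tile $\C$ by squares $I$ of side $\rho^{-2}$, and $\C^N$ by cubes $I'$ of side $\rho^{-1}$. The function $A_\theta$ varies by a bounded factor on each set $\Pi=\{t\in I,\ x+tv_\theta\in I'\}$. Let $a_\Pi$ be its supremum there, and let $S=\sum a_\Pi^2\chi_\Pi$, summed over all $\theta,I,I'$ with $a_\Pi>c\sigma_J$. Then $S_c\le S\lesssim S_{c'}$ for some $c'>0$. For fixed $\theta$ and $I$, \eqref{peetre} and Plancherel's theorem give
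\[
\sum_{I'}a_\Pi^2\lesssim\rho^{2N}\sup_t\int A_\theta(x,t)^2dx\lesssim\rho^{4N}.
\]
After a translation in $t$ and a dilation by $\rho^2$, each $\Pi$ in the slab $\C^N\times I$ is covered by $O(1)$ tubes of width $\rho/2$, slope $-v_\theta$ and comparable volume. So \eqref{K1} applies to $\rho^{-4N}S$ on each slab. Summing over $I$ and using \eqref{mass}, we get
\begin{equation}\label{square}
\int S_c^{1+\frac1\kappa}\lessapprox\rho^{1+\frac{2N}\kappa}\int S\lessapprox\rho^{1+\frac{2N}\kappa}\sigma^{2-p_0}\|f\|_2^2 .
\end{equation}

Remove the small terms from $G_*$ as we did for $G_J$. The remaining terms satisfy $A_\theta>c\sigma_J$ on their $K^J$-cube, if $c$ is small. Let $X$ be the union of the $K^J$-cubes on which $|G_*|>\sigma'$ somewhere. By the Cauchy--Schwarz inequality, $S_c\gtrsim\sigma'^2/n_J\gtrapprox\sigma^2\rho^{N-1}$ on $X$. We use Lemma \ref{narrow}(ii), with the factor $\chi_X$ included in $u_\theta$, and then \eqref{square}:
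\begin{align*}
|\{|G_*|>\sigma'\}|&\lessapprox\sigma^{-2}\int_XS_c
\lessapprox\sigma^{-2}(\sigma^2\rho^{N-1})^{-\frac1\kappa}\int S_c^{1+\frac1\kappa}\\
&\lessapprox\sigma^{-p_0}(\rho^{n+\kappa}\sigma^{-2})^{\frac1\kappa}\|f\|_2^2 .
\end{align*}
Since $\rho\le\sigma^s$, this and \eqref{first} prove the proposition.
\end{proof}

\subsection{Quadratic surfaces in $\C^3$}
Here there are only two null directions, and they can be handled by an anisotropic rescaling, as for the real hyperbolic paraboloid (see also \cite{BLL}).

\begin{proof}[Proof of Theorem \ref{three}]
After a linear change of variables, $\phi=z_1z_2$ and $D\subset Q_0=I_0\times I_0$, where $I_0$ is the unit square in $\C$. With $\kappa=4$ we have $\alpha=\frac58$ and $P(\frac{10}3)=\frac{53}{16}$. Fix $p>\frac{53}{16}$ and $L\ge1$. Let $\mathcal A$ be the least constant such that
\[
\int_{|t|\le L}|\ce f|^p\le\mathcal A\|f\|_2^2\qquad\text{whenever }|f|\le\chi_{Q_0} .
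\]
It is finite by Plancherel's theorem. It suffices to bound $\mathcal A$ independently of $L$.

Divide $I_0$ into squares $I$ of side $1/K$. Let $\Omega$ range over the strips $I\times I_0$ and $I_0\times I$ and the cubes $I\times I'$. If $g$ is supported in $I\times I_0$ and $a$ is the center of $I$, then
\[
|\ce g(x,t)|=K^{-2}|\ce\tilde g(x_1/K,\,x_2+ta,\,t/K)|,\qquad\tilde g(u,z_2)=g(a+u/K,z_2).
\]
By this and symmetry, $\int_{|t|\le L}|\ce(f\chi_\Omega)|^p\le K^{6-2p}\mathcal A\|f\chi_\Omega\|_2^2$ for every $\Omega$.

Say that two cubes $\tau,\tau'$ of the form $I\times I'$ are \emph{apart} if their factors have disjoint closures in both coordinates. At a given point, choose the cube $\tau$ with the largest $|\ce(f\chi_\tau)|$. The cubes which are not apart from $\tau$ fill at most 18 strips, and these overlap in at most 81 cubes. Hence
\[
|\ce f|\le99\max_\Omega|\ce(f\chi_\Omega)|+K^4\max_{\tau,\tau'\text{ apart}}\min\{|\ce(f\chi_\tau)|,|\ce(f\chi_{\tau'})|\}.
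\]
Case (c) of Theorem \ref{L2} and Proposition \ref{transfer} apply to the last term. Since $\sum_\Omega\|f\chi_\Omega\|_2^2=3\|f\|_2^2$, we obtain $\mathcal A\le CK^{6-2p}\mathcal A+C(K)$. As $p>3$, a large $K$ gives $\mathcal A\le2C(K)$.
\end{proof}

\begin{remark}
The Kakeya maximal conjecture for complex lines is \eqref{K2} with $\alpha=1/N$. By \eqref{general}, it would give \eqref{goal} for $p>2+\frac3{n-1}$. To reach $2+\frac2{n-1}$ by this method one would also have to improve on the $L^2$ estimate used on the cubes of side $\rho^{-1}$.
\end{remark}

\end{document}
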